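# Spin-projected light cone sum rules for the strong decays of heavy axial tensor mesons and their higher-spin partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light cone sum rules for the strong decays of heavy $2^-$ mesons have given couplings that vary by two orders of magnitude with the Lorentz structure used. We determine all structures that are free of lower-spin states, and show that those preferred so far are dominated by transitions between $1^+$ and $0^+$ or $1^+$ mesons. We then derive spin-projected sum rules for pion and kaon emission between heavy-light mesons of arbitrary spins and parities. They hold at finite heavy quark mass and are complete through twist three at tree level, including the gluons in the covariant derivatives. For the axial tensor mesons they give both couplings to $1^-0^-$ and the coupling to $1^+0^-$, for each of the two $2^-$ states. The resulting numerical estimates are rough, and we quantify their sensitivity to the auxiliary parameters.

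## I. Introduction

In the quark model, a heavy quark and a light antiquark in a $D$ wave form two mesons with $J^P=2^-$. In the heavy quark limit they are labelled by the angular momentum $j=3/2$ or $5/2$ of the light degrees of freedom. Only one such axial tensor meson, $D_2(2740)$, has been established [1]. Searches for the others rely on predictions of their strong decays.

Aliev, Bilmis, Ciftci and Savci [2] studied the decays of an axial tensor meson $T$ into a heavy vector ($V$) or axial vector ($A$) meson and a light pseudoscalar $\mathcal P$. They used light cone sum rules (LCSR) at finite heavy quark mass $m$. Their couplings depend strongly on the Lorentz structure that is matched: for $B_2B^*\pi$ the magnitude ranges from $0.4$ to $107$. They chose a structure on grounds of convergence and symmetry. A similar dependence had been found for $2^+$ mesons [3].

In the static limit, LCSR for the $D$-wave doublets were obtained in Refs. [4,5] with the currents of Ref. [6]. The $1/m$ corrections were left open there. The most recent calculation for both $2^-$ states uses a Bethe–Salpeter model [7].

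This paper goes beyond these sum rules in three ways.

1. It explains and removes the structure dependence found in Ref. [2] (Propositions 1 and 2).
2. It gives the correlation functions for all initial and final spins and parities at finite $m$, with all three-particle terms of twist three (Eqs. (7)–(9)).
3. It supplies the second $TV\mathcal P$ coupling and the second $2^-$ state, both absent from Ref. [2] (Eqs. (12)–(14)).

Several ingredients are known. Derivative currents couple to lower spins, which can be projected out [8]. The idea of separating two nearly degenerate mesons with two currents is taken from Ref. [9]. The double Borel method is that of Ref. [10]. To our knowledge, results 1–3 are new.

The sum rules are derived in Section II and evaluated in Section III. Section IV concludes. The appendices contain the matrix elements, the traces with three checks, and the distribution amplitudes (DAs).

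## II. Light cone QCD sum rules for the strong coupling constants

### A. Correlation function and hadronic side

With $p=p'+q$ and $\mathcal D=\partial-igA$, consider

$$
F=i\int d^4x\,e^{ip'x}\langle \mathcal P(q)|T\{j(x)J^\dagger(0)\}|0\rangle,\qquad
J^\dagger=\bar Q\,(iz\cdot\overleftarrow{\mathcal D})^{n}\,\Gamma q_2,\quad
j=\bar q_1\Gamma'(ie\cdot\overrightarrow{\mathcal D})^{n'}Q. \tag{1}
$$

The auxiliary vectors obey $z^2=z\cdot p=0$ and $e^2=e\cdot p'=0$. For a meson of spin $J$ and parity $(-1)^{J+1}$ we use two currents,

$$
(a)\quad \Gamma=\not{z}\gamma_5,\ \ n=J-1;\qquad\qquad (b)\quad \Gamma=\gamma_5,\ \ n=J. \tag{2}
$$

For the opposite parity, $\gamma_5$ is dropped. The final meson is treated in the same way. In particular, $V$ and $A$ correspond to $n'=0$ with $\Gamma'=\not{e}$ and $\not{e}\gamma_5$.

Total derivatives drop out because $z\cdot p=0$. For $J=2$, current $(a)$ is therefore the current $J_{\alpha\beta}$ of Ref. [2] contracted with $z^\alpha z^\beta$, up to a phase.

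The matrix element of a symmetric rank-$J$ current with a state of lower spin contains $p_\alpha$ or $g_{\alpha\beta}$, and so vanishes on contraction with $z$. The same holds for $e$. Thus $F$ contains only states of the desired spins.

We abbreviate

$$
y=z\cdot q,\qquad y'=e\cdot q,\qquad w=z\cdot e,\qquad \mathcal E=\tfrac14\mathrm{Tr}[\gamma_5\not{q}\not{e}\not{p}\not{z}] .
$$

For parity $(-1)^{J+1}$, the decay to $V\mathcal P$ proceeds in the waves $L=J\pm1$, and the decay to $A\mathcal P$ in $L=J$. Replacing $z\cdots z$ and $e$ by the polarizations, the amplitudes are

$$
\mathcal M_V=g_1\,y^{J-1}w+g_2\,y^{J}y',\qquad \mathcal M_A=g_A\,y^{J-1}\mathcal E . \tag{3}
$$

For $J=2$, $g_1$ and $g_A$ are the couplings of Ref. [2] up to phases. The coupling $g_2$ was omitted there.

**Proposition 1.** Let $\Pi_{\alpha\beta\tau}$ be the uncontracted $TV\mathcal P$ correlator, expanded in the ten tensors

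$$
\{p_\alpha p_\beta,\ p_{(\alpha}q_{\beta)},\ q_\alpha q_\beta,\ g_{\alpha\beta}\}\times\{p'_\tau,\ q_\tau\},\qquad p_{(\alpha}g_{\beta)\tau},\qquad q_{(\alpha}g_{\beta)\tau}.
$$

A linear combination of the coefficients is independent of all lower-spin amplitudes if and only if it involves only the coefficients of $q_{(\alpha}g_{\beta)\tau}$ and $q_\alpha q_\beta q_\tau$. Of the two $TA\mathcal P$ structures, only $y\mathcal E$ has this property.

*Proof.* Let $\mathcal N$ be the span of the eight tensors that contain $p_\alpha$, $p_\beta$, $g_{\alpha\beta}$ or $p'_\tau$. All lower-spin contributions lie in $\mathcal N$, which proves sufficiency.

At generic momenta, the spin projectors split the ten-dimensional space into a direct sum. The sector with spins $(2,1)$ has dimension two, by Eq. (3). The other sectors therefore have total dimension eight, and they fill $\mathcal N$. A combination insensitive to all of them must vanish on $\mathcal N$, which proves necessity.

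For $TA\mathcal P$ the structures are $y\mathcal E$ and $(z\cdot p)\mathcal E$. The transition $1^+\to1^+\mathcal P$ contributes to the second only, and spin-zero states contribute to neither. ∎

The basis of Ref. [2] uses $p_\tau$ instead of $p'_\tau$. In that basis $g_2$ is fixed by the sum of the $q_\alpha q_\beta q_\tau$ and $q_\alpha q_\beta p_\tau$ coefficients. Nine of the ten $TV\mathcal P$ structures tabulated there are individually contaminated, so they need not agree.

### B. QCD side

We work at tree level with massless light quarks. The constants $f,\mu,f_3$ and the DAs $\varphi,\phi_p,\chi,\Phi$ are defined in Appendix A. Put $\eta=f_3/f$, $\bar u=1-u$ and

$$
k=p'+uq,\quad \nu=q\cdot k,\quad D=m^2-k^2,\quad R=\frac{\not{k}+m}{D},\quad S_\rho=\sigma_{\lambda\rho}q^\lambda,\quad U=u^{n'},\quad Z=\bar u^{\,n}.
$$

A prime on a function of $u$ denotes $d/du$, and $\partial=\partial/\partial k$. Note that $e\cdot k=uy'$, $z\cdot k=-\bar uy$ and $dD/du=-2\nu$.

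Contracting the heavy quark fields gives the operator $(e\cdot P)^{n'}(m-\not{P})^{-1}(-z\cdot P)^n$, where $P=i\mathcal D$. At zeroth order in the gluon field we insert Eq. (A1) and replace $x^\rho$ by $-i\partial^\rho$. Through twist three this gives

$$
F_{\rm 2p}=\frac f4\int_0^1\!du\,\mathrm{Tr}\Big\{\big[i\varphi\not{q}\gamma_5-i\mu\phi_p\gamma_5+\chi\gamma_5S_\rho\partial^\rho\big]\,(e\cdot k)^{n'}(-z\cdot k)^n\,\Gamma'R\,\Gamma\Big\}. \tag{4}
$$

For the three-particle terms we set $q^2=0$. By Eq. (A2), the gluon acts at twist three as a plane wave $gA_\rho=a_\rho e^{i\alpha_3q\cdot x}$ with $q\cdot a=0$. At the end, $a_\rho$ is replaced by the matrix $f_3\Phi\,\gamma_5S_\rho/(4\alpha_3)$ in the trace, and the result is integrated over the $\alpha_i$.

Let the subscripts $1$ and $2$ denote evaluation at $u=\alpha_1$ and $u=1-\alpha_2$. The term linear in $a$, in units of $y^ny'^{\,n'}$, is

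$$
\begin{aligned}
K={}&U_1Z_2\,R_1\not{a}R_2+\frac{e\cdot a}{\alpha_3y'}(U_2-U_1)Z_2R_2+\frac{z\cdot a}{\alpha_3y}\,U_1(Z_2-Z_1)R_1\\
&-\frac1{\alpha_3}\int_{\alpha_1}^{1-\alpha_2}\!du\,\Big[UZ\,a\cdot\partial R+\Big(\frac{e\cdot a}{y'}\,U'Z+\frac{z\cdot a}{y}\,UZ'\Big)R\Big].
\end{aligned}\tag{5}
$$

The first term is emission from the heavy quark line. The next two are emission from the covariant derivatives, where the variation of a power is a divided difference. The last term subtracts the Wilson line already included in Eq. (A1).

For $a=\alpha_3q$ one has $R_1\not{a}R_2=R_2-R_1$. The first line then becomes $(UZR)_2-(UZR)_1$ and cancels the second, so $K$ is gauge invariant.

Combining denominators, and using $S\cdot a=i\not{q}\not{a}$ and $\not{q}\not{a}\not{q}=0$, gives the background-field form [11]

$$
R_1\not{a}R_2=\frac1{\alpha_3}\int_{\alpha_1}^{1-\alpha_2}\!du\,\Big\{a\cdot\partial R+\frac{i}{D^2}\big[(u-\alpha_1)\,S\cdot a\,(\not{k}+m)+(\bar u-\alpha_2)(\not{k}+m)\,S\cdot a\big]\Big\}. \tag{6}
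$$

We exchange the order of integration and define

$$
\langle h\rangle=\eta\int_0^u d\alpha_1\int_0^{\bar u}d\alpha_2\,\frac{\Phi\,h}{\alpha_3^2}.
$$

The dependence on the spins then enters only through

$$
\begin{gathered}
\hat\varphi=UZ\varphi,\qquad \hat P=\mu UZ\phi_p,\qquad \Sigma_0=UZ\chi+\langle U_1Z_2-UZ\rangle,\\
\Sigma_1=U\big(Z'\chi+\langle Z_2-Z\rangle'\big),\qquad \Sigma_2=Z\big(U'\chi+\langle U_1-U\rangle'\big),\\
W=\langle U_1Z_2(u-\alpha_1)\rangle,\qquad \bar W=\langle U_1Z_2(\bar u-\alpha_2)\rangle .
\end{gathered}\tag{7}
$$

The two vertex terms of Eq. (5) are the boundary terms in the derivatives $\langle\cdots\rangle'$. Adding the two- and three-particle parts gives $F=if\,y^ny'^{\,n'}\int_0^1du\,\mathcal F$, with

$$
\mathcal F=\frac{\hat\varphi N_2-\hat PN_p}{D}+\Sigma_0\,\partial^\rho\frac{t_\rho}{D}+\Big(\Sigma_1\frac{z^\rho}{y}+\Sigma_2\frac{e^\rho}{y'}\Big)\frac{t_\rho}{D}+\frac{WN+\bar W\bar N}{D^2}. \tag{8}
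$$

The traces $N_2,N_p,t_\rho,N,\bar N$ are listed in Appendix B. Inserting them gives the main result, labelled by $[\Gamma';\Gamma]$:

$$
\begin{aligned}
\mathcal F[\not{e};\not{z}\gamma_5]&=w\,\frac{\hat\varphi\nu+m(\Sigma_1-\Sigma_2-\hat P)}{D}+yy'\Big[\frac{(\bar u-u)\hat\varphi}{D}+\frac{2m(\Sigma_0-2W-2\bar W)}{D^2}\Big],\\
\mathcal F[\not{e};\gamma_5]&=\frac wy\frac{\Sigma_1\nu}{D}-y'\Big[\frac{m\hat\varphi+u\hat P+\Sigma}{D}+\frac{2m^2\Sigma_0-2(u\Sigma_0-2W)\nu}{D^2}\Big],\\
\mathcal F[1;\not{z}\gamma_5]&=-\frac w{y'}\frac{\Sigma_2\nu}{D}+y\Big[\frac{-m\hat\varphi+\bar u\hat P+\Sigma}{D}+\frac{2m^2\Sigma_0+2(\bar u\Sigma_0-2\bar W)\nu}{D^2}\Big],\\
\mathcal F[1;\gamma_5]&=-\frac{\hat\varphi\nu+m\hat P}{D},\qquad\quad
\mathcal F[\not{e}\gamma_5;\not{z}\gamma_5]=\mathcal E\Big[-\frac{\hat\varphi}{D}+\frac{2m\Sigma_0}{D^2}\Big],\\
\mathcal F[\not{e}\gamma_5;\gamma_5]&=-\frac{\mathcal E\,\Sigma_1}{yD},\qquad
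\mathcal F[\gamma_5;\not{z}\gamma_5]=\frac{\mathcal E\,\Sigma_2}{y'D},\qquad \mathcal F[\gamma_5;\gamma_5]=0 .
\end{aligned}\tag{9}
$$

Here $\Sigma=\Sigma_0-\bar u\Sigma_1+u\Sigma_2$. The two-particle terms remain valid for $q^2=m_{\mathcal P}^2$.

The remaining parities follow from $\gamma_5(m-\not{P})^{-1}\gamma_5=(m+\not{P})^{-1}$. This shows that $F[\Gamma'\gamma_5;\gamma_5\Gamma]$ equals $-F[\Gamma';\Gamma]$ with $m\to-m$. Equation (9) therefore covers every pair of spins and parities. It contains neither $w^2$ nor $w\mathcal E$, so amplitudes of helicity two or more start beyond twist three at tree level.

We can now identify what the structures preferred in Ref. [2] measure. They are $(z\cdot p)\,y\,(e\cdot p)$ for $V$ and $(z\cdot p)\mathcal E$ for $A$, where $z$ and $e$ are now unconstrained.

**Proposition 2.** Through twist three, both coefficients equal

$$
\frac{if}{2}\int_0^1du\,\Big[\frac{\varphi}{D}-\frac{2m\chi}{D^2}\Big] \tag{10}
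$$

up to a phase. This is $-\tfrac12$ times the coefficient of $y(e\cdot p)$, or of $\mathcal E$, in the correlator in which the tensor current is replaced by $\bar Q\not{z}\gamma_5q_2$. That current cannot create a spin-two meson.

*Proof.* For $z\cdot p\neq0$, the two-sided derivative of Ref. [2] gives the vertex factor $z\cdot(p/2-k)=\bar uy-z\cdot p/2$.

Every $V$-channel trace in Appendix B contains $y$, $y'$ or $w$, and every $A$-channel term reduces to a multiple of $\mathcal E$. Terms carrying the extra factor $y$ therefore cannot produce either structure. Terms in which $\partial^\rho$ or the gluon acts on the vertex factor involve $z\cdot t$. This equals $m(yw-y'z^2)$ for $V$ and zero for $A$, so they do not contribute either.

Only $-z\cdot p/2$ times the $n=0$ correlator remains. In that correlator, the coefficients of $y(e\cdot p)$ and of $\mathcal E$ are both $if\int du\,[-\varphi/D+2m\chi/D^2]$. ∎

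These derivative-free correlators describe the transitions $1^+\to0^+$ and $1^+\to1^+$; compare Ref. [12].

The spin-two pole is only a $1/m$ correction in the two structures. To see this, recall that the residues scale as $m^{1/2}$ and the Borel parameter as $m$. Equation (12) below then gives $g_1\sim m$ and $g_A\sim m^0$. Attributing Eq. (10) to the spin-two pole, as in Ref. [2], gives $g_1\sim m^2$ and $g_A\sim m$.

### C. Sum rules

Let $M_1^2$ and $M_2^2$ be the Borel parameters for $p^2$ and $p'^2$. Define $M^{-2}=M_1^{-2}+M_2^{-2}$, $u_0=M^2/M_1^2$ and $\tilde m^2=m^2+u_0\bar u_0m_{\mathcal P}^2$. Apart from the common factor $e^{-\tilde m^2/M^2}$, the double Borel transformation [10] acts as

$$
\int\! du\,\frac{h}{D^l}\to\frac{h(u_0)\,M^{4-2l}}{(l-1)!},\qquad
\int\! du\,\frac{h\,\nu}{D^l}\to-\frac{h'(u_0)\,M^{6-2l}}{2\,(l-1)!}. \tag{11}
$$

The second rule follows from $dD/du=-2\nu$ and an integration by parts.

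We assume quark–hadron duality for $\bar s=u_0s+\bar u_0s'>\bar s_0$; see Ref. [13] for a discussion of duality regions. At fixed $u_0$ the Borel transform is a Laplace transform in $\bar s$. The subtraction therefore replaces

$$
M^2\to L_1=M^2(1-e^{-x}),\qquad M^4\to L_2=M^4\big[1-(1+x)e^{-x}\big],\qquad x=\frac{\bar s_0-\tilde m^2}{M^2}.
$$

For the couplings (3) and any $J$, Eq. (9) gives, at $u=u_0$,

$$
\begin{aligned}
\Pi_1^a&=-\tfrac12\hat\varphi'L_2+m(\Sigma_1-\hat P)L_1, & \Pi_1^b&=-\tfrac12\Sigma_1'L_2,\\
\Pi_2^a&=(\bar u-u)\hat\varphi L_1+2m(\Sigma_0-2W-2\bar W), & \Pi_2^b&=-\big[m\hat\varphi+u\hat P+\Sigma+(u\Sigma_0-2W)'\big]L_1-2m^2\Sigma_0,\\
\Pi_A^a&=-\hat\varphi L_1+2m\Sigma_0, & \Pi_A^b&=-\Sigma_1L_1 .
\end{aligned}\tag{12}
$$

Here $n'=0$, with $n=J-1$ for $(a)$ and $n=J$ for $(b)$.

Both currents couple to two nearby states. We neglect their mass splitting, which is about 60 MeV or less in most models [7]. Let $r_{il}$ be the residue of current $i$ on state $l$. The two-point functions determine $G_{ij}=\sum_lr_{il}r_{jl}$.

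Put $\Delta=s-m^2$, let $\ell$ be the light quark momentum, and normalize $z\cdot z^*=-1$. The leading-order spectral densities are $3\Delta/(16\pi^2s)$ times the angular averages of the spin sums

$$
bb:\ 2\Delta|z\cdot\ell|^{2J},\qquad ab:\ 4m|z\cdot\ell|^{2J},\qquad aa:\ \big(2\Delta-8|z\cdot\ell|^2\big)|z\cdot\ell|^{2J-2}.
$$

The average of $|z\cdot\ell|^{2J}$ is $\frac{J!}{(2J+1)!!}(\Delta^2/4s)^J$. Hence

$$
\varrho_{bb}=\frac{3}{8\pi^2}\frac{J!}{(2J+1)!!}\frac{\Delta^2}{s}\Big(\frac{\Delta^2}{4s}\Big)^J,\qquad
\varrho_{ab}=\frac{2m}{\Delta}\varrho_{bb},\qquad
\varrho_{aa}=\frac{4[(J+1)s+Jm^2]}{J\Delta^2}\varrho_{bb}. \tag{13}
$$

We use the finite-energy sum rules $G_{ij}=\int_{m^2}^{s_0}\varrho_{ij}\,ds$, with $s_0$ fixed by $\int_{m^2}^{s_0}(s-m_T^2)\varrho_{aa}\,ds=0$. Condensates are neglected; for $J\ge2$ they start at dimension four.

Rotate the two states so that current $(a)$ creates only $T_1$. Define $r_a=\sqrt{G_{aa}}$, $\lambda=G_{ab}/G_{aa}$ and $r_b=\sqrt{G_{bb}-\lambda G_{ab}}$. Solving the two linear equations for each $X=1,2,A$ gives

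$$
g_X^{(1)}=C\,\frac{\Pi_X^a}{r_a},\qquad g_X^{(2)}=C\,\frac{\Pi_X^b-\lambda\Pi_X^a}{r_b},\qquad
C=\frac{f}{f_Hm_H}\exp\frac{u_0m_T^2+\bar u_0m_H^2-\tilde m^2}{M^2}, \tag{14}
$$

where $H=V$ or $A$, and an overall phase has been dropped. The physical states are an orthogonal rotation of $T_1$ and $T_2$. The sum of their widths into any channel is therefore independent of the mixing angle.

For $J=2$ the light field in current $(a)$ carries one derivative, so in the static limit it has $j\le3/2$. Thus $T_1$ becomes the $j=3/2$ state and $T_2$ the $j=5/2$ state. The current of Ref. [2] misses $T_2$, which is the assignment of $D_2(2740)$ in Ref. [7].

## III. Numerical analysis

We take $J=2$ and $u_0=1/2$. With the DAs of Appendix C and $\varphi_0=\frac32(1-\frac32a_2)$, Eq. (12) becomes

$$
\begin{aligned}
\Pi_1^a&=\tfrac12\big(\varphi_0+\tfrac92a_1\big)L_2-\tfrac34m(\mu-15\eta)L_1, & \Pi_1^b&=-\tfrac14\big(\mu+\tfrac{15}4\eta\big)L_2,\\
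\Pi_2^a&=\tfrac m4\big(\mu-\tfrac{95}4\eta\big), & \Pi_2^b&=-\tfrac14(m\varphi_0+\mu-15\eta)L_1-\tfrac{m^2}8\big(\mu-\tfrac{75}4\eta\big),\\
\Pi_A^a&=-\tfrac12\varphi_0L_1+\tfrac m4(\mu-15\eta), & \Pi_A^b&=\tfrac14\big(\mu-\tfrac{75}4\eta\big)L_1 .
\end{aligned}\tag{15}
$$

All numbers below are direct substitutions in these formulas and in the elementary integrals of Eq. (13). The inputs are as follows.

- **Heavy quarks and vector mesons.** We use the leading-order set of Ref. [10]: $m_c=1.3$, $m_b=4.7$, $f_{D^*}=0.24$ and $f_{B^*}=0.16$ GeV, with thresholds $s_0'=6$ and $35\ \mathrm{GeV}^2$. The masses are $m_V=2.01$ and $5.32$ GeV.
- **Axial mesons.** As in Ref. [2], $m_A=2.42,\ 5.72$ GeV and $f_A=0.332,\ 0.335$ GeV. We take $s_0'=8.5$ and $38.7\ \mathrm{GeV}^2$. Here $A$ is the state created by the local axial current.
- **Light mesons.** We use $f_\pi=0.130$ and $f_K=0.156$ GeV, and $a_2^\pi=0.116$, $a_1^K=0.0525$, $a_2^K=0.106$ [14]. For both mesons, $\mu=2.5$ GeV and $\eta=0.024$ GeV [13,15]. The masses are $m_\pi=0.140$ and $m_K=0.494$ GeV, with $m_\pi$ neglected in $\tilde m$.
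- **Auxiliary parameters.** We set $\bar s_0=(s_0+s_0')/2$ and take $M^2$ in the lower half of the windows of Ref. [10].

Except for $D_2$, the masses $m_T$ in Table I are assumed. They lie within the range of model values collected in Ref. [7].

**Table I.** Axial tensor masses and two-point results, in GeV units.

| | $m_T$ | $s_0$ | $r_a$ | $r_b$ | $\lambda$ |
|---|---|---|---|---|---|
| $D_2$ | 2.75 | 9.3 | 0.432 | 0.331 | 0.289 |
| $D_{s2}$ | 2.86 | 10.1 | 0.511 | 0.419 | 0.298 |
| $B_2$ | 6.05 | 40.1 | 0.864 | 0.615 | 0.440 |
| $B_{s2}$ | 6.15 | 41.6 | 1.017 | 0.777 | 0.465 |

Let $\kappa$ be the decay momentum and $E_V$ the energy of $V$. The helicity amplitudes of $\mathcal M_V$ are

$$
H_{\pm1}=-\frac{g_1\kappa}{\sqrt2},\qquad H_0=-\sqrt{\frac23}\,\frac{\kappa\,(g_1E_V-g_2\kappa^2m_T)}{m_V}.
$$

For one charged mode the widths are

$$
\Gamma_V=\frac{\kappa^3}{40\pi m_T^2}\Big[g_1^2+\frac{2\,(g_1E_V-g_2\kappa^2m_T)^2}{3m_V^2}\Big],\qquad \Gamma_A=\frac{g_A^2\kappa^5}{40\pi}. \tag{16}
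$$

For $g_2=0$ these agree with Ref. [2]. Summing over charges multiplies them by $3/2$ for pions and by $2$ for kaons.

Heavy quark symmetry forbids the $P$-wave decay of $T_2$. For the widths we therefore impose the pure $F$-wave relation

$$
g_1^{(2)}=\frac{2\kappa^2m_T}{3m_V+2E_V}\,g_2^{(2)} . \tag{17}
$$

We prefer this to the sum rule from $\Pi_1^b$. In the static limit that amplitude carries two extra powers of the mass difference (Appendix B), which enhances the excited states.

**Table II.** Couplings and charge-summed widths. $M^2$ is in $\mathrm{GeV}^2$, $g_2$ and $g_A$ are in $\mathrm{GeV}^{-2}$, and widths are in MeV. The light meson is $\pi$ for $D_2,B_2$ and $K$ for $D_{s2},B_{s2}$.

| | $M^2$ | $g_1^{(1)}$ | $g_2^{(1)}$ | $g_2^{(2)}$ | $g_A^{(1)}$ | $g_A^{(2)}$ | $\Gamma_V^{(1)}$ | $\Gamma_V^{(2)}$ | $\Gamma_A^{(1)}+\Gamma_A^{(2)}$ |
|---|---|---|---|---|---|---|---|---|---|
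| $D_2$ | 2 | −9.7 | 3.1 | −15.2 | −2.3 | 6.9 | 73 | 10 | 1.1 |
| | 3 | −5.2 | 1.5 | −9.8 | −2.0 | 4.4 | 21 | 4 | 0.5 |
| $D_{s2}$ | 2 | −8.6 | 3.5 | −16.6 | −2.8 | 7.5 | 58 | 10 | closed |
| | 3 | −3.6 | 1.7 | −10.3 | −2.3 | 4.6 | 10 | 4 | closed |
| $B_2$ | 6 | −25.4 | 2.3 | −24.7 | −0.6 | 3.0 | 112 | 6 | 0.2 |
| | 9 | −16.8 | 1.3 | −16.8 | −0.7 | 2.2 | 48 | 3 | 0.1 |
| $B_{s2}$ | 6 | −24.4 | 2.5 | −26.2 | −0.8 | 3.2 | 105 | 5 | closed |
| | 9 | −14.6 | 1.4 | −17.3 | −0.8 | 2.3 | 37 | 2 | closed |

The all-spin result can be compared with a measured decay. For $D_2^*(2460)\to D\pi$, with amplitude $gy^2$, the third line of Eq. (9) with $m\to-m$ gives

$$
\Pi=\big(\tfrac12m\varphi_0+\tfrac34\mu-\tfrac{105}8\eta\big)L_1+\tfrac14m^2(\mu-15\eta).
$$

Here $s_0=7.3\ \mathrm{GeV}^2$ and $r_a=0.257\ \mathrm{GeV}^3$. The residue $f_Hm_H$ is replaced by $f_Dm_D^2/m_c$, with $f_D=0.17$ GeV [10]. We obtain $g=27$ and $21\ \mathrm{GeV}^{-1}$ at $M^2=2$ and $3\ \mathrm{GeV}^2$.

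If $D\pi$ and $D^*\pi$ saturate the measured width [16], then $\Gamma(D^+\pi^-)\simeq19$ MeV. With $\Gamma=g^2\kappa^5/(60\pi m_T^2)$, this corresponds to $g\simeq26\ \mathrm{GeV}^{-1}$.

For the two charmed $2^-$ states, the summed $D^*\pi$ width is 25–83 MeV. The single state of Ref. [2] gives 4.7 MeV after summing over charges. The model of Ref. [7] gives 91 and 36 MeV for the two states, in the same order as ours but larger.

The entries of Table II are rough estimates, for four reasons.

- There is no Borel plateau. The coupling $g_1^{(1)}$ also suffers from the cancellation between twists two and three noted in Ref. [4].
- The two-particle twist-four terms of Appendix B are not included in the table. At the pion vertices they shift $g_1^{(1)}$ by about 10–25%, $g_2^{(2)}$ by about 5%, and $g_A^{(1)}$ by up to about 40%.
- The mass scheme matters at this order. Taking $m_b=4.18$ GeV and $f_{B^*}=0.213$ GeV, as in Ref. [2], lowers the $B_2B^*\pi$ couplings by a factor of about two.
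- Using $\Pi_1^b$ instead of Eq. (17) would raise $\Gamma_V^{(2)}$ for $D_2$ to about 36 MeV.

We therefore do not claim a numerical accuracy better than that of the quark models.

## IV. Conclusion

Of the Lorentz structures available for the decays of heavy axial tensor mesons, exactly two for $TV\mathcal P$ and one for $TA\mathcal P$ are free of lower spins. These numbers equal the numbers of physical couplings, so no choice of structure remains. The structures used previously are dominated by transitions among positive-parity mesons.

Equations (7)–(9) give the spin-projected correlators for all spins and parities, at finite heavy quark mass and through twist three. Together with Eqs. (13) and (14), they give sum rules for all couplings of both $2^-$ states to $V\mathcal P$ and $A\mathcal P$. Precise widths will require the radiative corrections, the three-particle terms of twist four, and better control of duality.

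## Appendix A: Matrix elements of non-local operators

With color summed, the standard definitions [10,15] read

$$
\langle\mathcal P|\bar q_{1\beta}(x)[x,0]q_{2\alpha}(0)|0\rangle=\frac{if}4\int_0^1\!du\,e^{iuq\cdot x}\Big\{\not{q}\gamma_5\Big(\varphi+\frac{x^2}{16}\mathbb A\Big)-\mu\phi_p\gamma_5+\chi\,\gamma_5S_\rho x^\rho-\frac i2\psi\not{x}\gamma_5\Big\}_{\alpha\beta}, \tag{A1}
$$

$$
\langle\mathcal P|\bar q_{1\beta}(x_1)\,gG_{\mu\nu}(x_3)\,q_{2\alpha}(x_2)|0\rangle=\frac{if_3}4\int\! d\alpha_1d\alpha_2\,\Phi\,e^{iq\cdot\sum_i\alpha_ix_i}\big[\gamma_5(q_\mu S_\nu-q_\nu S_\mu)\big]_{\alpha\beta}. \tag{A2}
$$

Here $\alpha_3=1-\alpha_1-\alpha_2$, $\mu=m_{\mathcal P}^2/(m_{q_1}+m_{q_2})$ and $\chi=\mu\phi_\sigma/6$. The functions $\mathbb A$ and $\psi$ have twist four.

Equation (A2) is the only three-particle matrix element of twist three. Transverse derivatives raise the twist, so at this accuracy it also holds for non-collinear points.

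The light quark equation of motion gives

$$
\mu u\phi_p-2\chi+u\chi'+2\langle u-\alpha_1\rangle'=0, \tag{A3}
$$

together with its mirror image under $u\leftrightarrow\bar u$, $\alpha_1\leftrightarrow\alpha_2$.

## Appendix B: Correlation functions

### 1. Traces

With $O=\Gamma'(\not{k}+m)\Gamma$, define

$$
N_2=\tfrac14\mathrm{Tr}[\not{q}\gamma_5O],\qquad N_p=\tfrac14\mathrm{Tr}[\gamma_5O],\qquad t_\rho=\tfrac1{4i}\mathrm{Tr}[\gamma_5S_\rho O],
$$

$$
N=\tfrac14\mathrm{Tr}[\gamma_5S_\rho\Gamma'S^\rho(\not{k}+m)\Gamma],\qquad \bar N=\tfrac14\mathrm{Tr}[\gamma_5S_\rho\Gamma'(\not{k}+m)S^\rho\Gamma].
$$

The last two follow from $S_\rho S^\rho=0$ and $S_\rho\not{b}S^\rho=-4(q\cdot b)\not{q}$. The table holds for unconstrained $z$ and $e$.

| $\Gamma';\Gamma$ | $N_2$ | $N_p$ | $t_\rho$ | $N$ | $\bar N$ |
|---|---|---|---|---|---|
| $\not{e};\not{z}\gamma_5$ | $\nu w-y'z\cdot k-y\,e\cdot k$ | $mw$ | $m(ye_\rho-y'z_\rho)$ | $-4myy'$ | $-4myy'$ |
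| $\not{e};\gamma_5$ | $-my'$ | $e\cdot k$ | $\nu e_\rho-y'k_\rho$ | $-4\nu y'$ | 0 |
| $1;\not{z}\gamma_5$ | $-my$ | $z\cdot k$ | $yk_\rho-\nu z_\rho$ | 0 | $-4\nu y$ |
| $1;\gamma_5$ | $-\nu$ | $m$ | 0 | 0 | 0 |
| $\not{e}\gamma_5;\not{z}\gamma_5$ | $-\mathcal E$ | 0 | $\frac m4\mathrm{Tr}[\gamma_5\not{q}\not{e}\gamma_\rho\not{z}]$ | 0 | 0 |
| $\not{e}\gamma_5;\gamma_5$ | 0 | 0 | $-\frac14\mathrm{Tr}[\gamma_5\not{q}\not{e}\not{k}\gamma_\rho]$ | 0 | 0 |
| $\gamma_5;\not{z}\gamma_5$ | 0 | 0 | $\frac14\mathrm{Tr}[\gamma_5\not{q}\gamma_\rho\not{k}\not{z}]$ | 0 | 0 |

All traces vanish for $[\gamma_5;\gamma_5]$. Equation (9) follows on using $\partial^\rho D^{-1}=2k^\rho/D^2$ and $k^2=m^2-D$.

### 2. Checks

**Ward identity.** Take $n'=0$ and $q^2=0$. The divergence of the vector current requires that the first row with $e=p'$ equal $m$ times the third row, up to contact terms. For $e=p'$ we have $y'=\nu$, $w=-y$ and $e\cdot k=k^2-u\nu$.

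The twist-two terms then differ by a constant. After an integration by parts, the twist-three terms differ by $my\int du\,B/D$, where

$$
B=u\hat P-2\Sigma_0+u(\Sigma_0'-\Sigma_1)+2W'.
$$

Equation (7) gives $\Sigma_0'-\Sigma_1=Z\chi'$ and $W'=Z\langle u-\alpha_1\rangle'+\langle Z_2-Z\rangle$. Hence $B$ is $Z$ times the left side of Eq. (A3), and it vanishes for every $n$. This tests the gluon terms from the covariant derivatives.

**Known cases.** For $n=n'=0$, the second line of Eq. (9) reproduces the twist-two and twist-three terms of Eqs. (31) and (39) of Ref. [10], up to a phase. For $\eta=0$ and $M^2=mT$ with $m\to\infty$, the functions $\Pi_1^a$, $\Pi_A^a$ and $\Pi_2^b$ reproduce those twists in Eqs. (C1), (C2) and (C7) of Ref. [4], up to normalization. Their $u$ is our $\bar u$.

**Heavy quark symmetry.** Take $n'=0$ and $\eta=0$. Put $p^2=m^2+2m\omega$, $\nu=mE$ and $d=\bar uE-\omega$, so that $D=2md$. Write $F=if(y^{J-1}wF_1+y^Jy'F_2)$. As $m\to\infty$,

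$$
F_1^a=\int\! du\,\frac{\hat\varphi E+\Sigma_1-\hat P}{2d},\qquad F_2^a=0,\qquad F_1^b=\int\! du\,\frac{\Sigma_1E}{2d},\qquad F_2^b=-\int\! du\,\Big[\frac{\hat\varphi}{2d}+\frac{\Sigma_0}{2d^2}\Big].
$$

Current $(a)$ thus decays only with $L=J-1$. A pure $L=J+1$ amplitude satisfies $F_1=cE^2F_2$, with $c=J/(2J+1)$.

In the combination $F^b-c\,\omega F^a$, substitute $\omega=\bar uE-d$ and drop polynomial terms. Twist two cancels, and one finds

$$
F_1-cE^2F_2=cE\int du\,\bar u^{J-1}\,\frac{\mu\bar u\phi_p-2\chi-\bar u\chi'}{2d}=0
$$

by the mirror image of Eq. (A3). Both selection rules of heavy quark symmetry are therefore recovered, for all $J$.

### 3. Two-particle terms of twist four

Take $n'=0$. Inserting $\mathbb A$ from Eq. (A1) and using $\partial^2D^{-1}=8m^2/D^3$ replaces

$$
\frac{\hat\varphi}{D}\to\frac{\hat\varphi}{D}-Z\mathbb A\Big[\frac{m^2}{2D^3}+\frac{J}{4D^2}\Big]
$$

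in the $V$ and $A$ correlators. The function $\psi$ contributes

$$
\delta\mathcal F[\not{e};\not{z}\gamma_5]=-Z\psi\,\frac{m^2w+2u\bar u\,yy'}{D^2},\qquad
\delta\mathcal F[\not{e};\gamma_5]=mZ\psi\Big[\frac{uy'}{D^2}-\frac{nw}{2\bar uyD}\Big].
$$

As in the final expressions of Ref. [2], three-particle terms of twist four are not included.

## Appendix C: Distribution amplitudes

We use the conformal expansions of Ref. [15], keeping the lowest terms at twists three and four. For the kaon, $\bar u$ is the momentum fraction of the strange quark.

$$
\begin{gathered}
\varphi=6u\bar u\big[1+3a_1(\bar u-u)+a_2(6-30u\bar u)\big],\qquad \Phi=360\,\alpha_1\alpha_2\alpha_3^2,\\
\mu\phi_p=\mu+30\eta(1-6u\bar u),\qquad \chi=u\bar u\big[\mu+30\eta(1-5u\bar u)\big],\\
\mathbb A=\tfrac{200}3\delta^2u^2\bar u^2,\qquad \psi=\tfrac{20}3\delta^2u\bar u(\bar u-u),\qquad \delta^2=0.14\ \mathrm{GeV}^2 .
\end{gathered}
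$$

All averages in Eq. (7) follow from

$$
\langle\alpha_1^i\alpha_2^j\rangle=\frac{360\,\eta\,u^{i+2}\bar u^{j+2}}{(i+2)(j+2)},
$$

which also verifies Eq. (A3) directly. At $u=1/2$ and $n'=0$ one has $\hat P=2^{-n}(\mu-15\eta)$ and $\Sigma_0'=\Sigma_1$. The remaining values needed in Section III are

$$
\begin{aligned}
n=1:&\quad \Sigma_0=\tfrac18(\mu-15\eta),\quad \Sigma_1=-\tfrac14(\mu-15\eta),\quad W=\tfrac5{16}\eta,\quad \bar W=\tfrac{15}{64}\eta,\quad \bar W'=-\tfrac{15}{16}\eta;\\
n=2:&\quad \Sigma_0=\tfrac1{16}\big(\mu-\tfrac{75}4\eta\big),\quad \Sigma_1=-\tfrac14\big(\mu-\tfrac{75}4\eta\big),\quad \Sigma_1'=\tfrac12\big(\mu+\tfrac{15}4\eta\big),\quad W'=-\tfrac{15}{64}\eta .
\end{aligned}
$$
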